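# The spin ½ Heisenberg star with frustration: an exclusion principle for magnons and the critical law for general embedding media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Heisenberg star $H=(J_1/N)\sum_i\mathbf s_0\mathbf s_i+J_2H_R$ of Richter, Voigt, Krüger and Gros, who derived its critical behaviour for two solvable media $H_R$. We prove an exclusion inequality for the one-particle density matrix of bosons. For every antiferromagnetic medium it bounds the loss of polarization by $36\mu G(\mu)$, where $\mu$ is the distance from the transition and $G$ is the one-magnon Green function. Consequently, a periodic medium, frustrated or not, has a jump at the transition if and only if its lowest magnon band is flat. For every bipartite medium with equivalent sites we prove a matching lower bound and determine the ground state energy up to an error of Lee–Huang–Yang order. The constants depend neither on the medium nor on $N$. The exact leading singularities for the square and cubic lattices follow.

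Short title: The Heisenberg star with a general medium

## 1. Introduction

The Heisenberg star [1, 2] is an antiferromagnet frustrated by one extra spin coupled to all its sites. For the media considered in [2], the polarization $x$ equals one up to $\alpha=J_2/J_1=\frac14$. With $\beta=\alpha-\frac14$, it was found there that $1-x\simeq(8/\pi)\beta^{1/2}$ for the linear chain (LC) and $1-x\simeq4\beta$ for the Lieb–Mattis medium (LM). The square lattice (SL) was treated by extrapolation from at most 24 sites. The LC star was later extended to a larger central spin [3].

The central spin acts like a magnetic field, so the transition is that of an antiferromagnet at saturation. Dilute-gas and spin-wave approximations predict a linear law in three dimensions [4] and a logarithmic correction in two [5, 6]. Exact results include the jump caused by localized magnons in a flat band [7] and the convexity of the sector energies of bipartite media [8].

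Proofs of dilute-gas formulae exist in the continuum, including the second-order Lee–Huang–Yang term [9, 10]. The closest lattice result we know is that of Mokrzański, Napiórkowski and Wojtkiewicz [11]. They treat the Bose–Hubbard model on three-dimensional Bravais lattices at density $\rho$, with relative error $O(\rho^{1/6})$, and note an improvement to $O(\rho^{1/2}|\ln\rho|)$ for the cubic lattice. These lower bounds divide space into boxes and so depend on the geometry.

In this paper we replace the boxes by an inequality valid for all bosonic states. Section 2 proves it and applies it to arbitrary media. Section 3 gives two-sided estimates for all homogeneous bipartite media, of any size, dimension and range. Section 4 draws the consequences for $N\to\infty$.

## 2. Model and general relations

We take $N\ge4$, $J_1=1$ and $J_2=\alpha>0$, and write

$$H=\frac1N\sum_{i=1}^N\mathbf s_0\mathbf s_i+\alpha H_R,\qquad H_R=\frac1N\sum_{i,j=1}^Np_{ij}\,\mathbf s_i\mathbf s_j. \tag{1}$$

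Here $p_{ij}=p_{ji}\ge0$, $p_{ii}=0$ and $\sum_{i,j}p_{ij}=N$. The LC, SL and LM media have $p_{ij}=\frac12$, $\frac14$ and $\frac2N$ on their bonds. The total spin $r$ of the medium is conserved, and $x=2r/N$ refers to any ground state with definite $r$.

Let $\Lambda$ be the largest eigenvalue of the matrix $L_{ij}=\delta_{ij}\sum_kp_{ik}-p_{ij}$. Put

$$A=\Lambda-L\ge0,\qquad \mu=\Lambda-\frac1{2\alpha},$$

and, for $\mu>0$,

$$G(\mu)=\frac1N\operatorname{Tr}(A+\mu)^{-1},\qquad G_2(\mu)=\frac1N\operatorname{Tr}(A+\mu)^{-2}. \tag{2}$$

Then $G^2\le G_2\le G/\mu$. Since $A$ has a zero mode, also $\mu^2G_2\ge1/N$.

Three relations hold for every medium.

**(i) Magnon form of the energy.** With $b_i=s_i^+$, $n_i=b_i^\dagger b_i$ and $\hat n=\sum_in_i$ we have $NH_R=N/4+K-\Lambda\hat n$, where

$$K=\sum_{i,j}A_{ij}b_i^\dagger b_j+\sum_{i,j}p_{ij}n_in_j\ge0. \tag{3}$$

A multiplet of the medium with energy $E_R$ gives the lowest star energy $\alpha E_R-(r+1)/2N$ if $r>0$, and $\alpha E_R$ if $r=0$ [2]. We represent it by its highest-weight state, which has $N\rho$ magnons, $\rho=(1-x)/2$. Then

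$$E=\frac{\alpha-1}4+\frac\alpha N\langle K-\mu\hat n\rangle-\frac{1-\delta_{r,0}}{2N}. \tag{4}$$

Thus $x=1$ for $\mu<0$ and $x<1$ for $\mu>0$. This gives $\alpha_{crit}=1/(2\Lambda)$, the known saturation threshold [12].

Let $-NW(\mu)$ be the lowest eigenvalue of $K-\mu\hat n$. For $\mu>0$ we have $0\le W\le\mu$, and the ground state of the star satisfies

$$-W\le\frac1N\langle K-\mu\hat n\rangle\le-\Big(1-\frac2N\Big)W. \tag{5}$$

Indeed, $K-\mu\hat n$ describes the medium in a positive field, so its ground states have highest weight. If one of them has $r>0$, then (5) follows from (4). Otherwise a ground state $\psi$ has $n=N/2$ magnons. Both parts of $K$ are nonnegative, so

$$\sum_i\langle b_i\psi,Kb_i\psi\rangle\le(n-1)\langle\psi,K\psi\rangle,\qquad\sum_i\|b_i\psi\|^2=n.$$

The sector with $n-1$ magnons, where $r>0$, therefore contains an eigenvalue at most $-(1-2/N)NW$. Again (5) follows.

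**(ii) Exclusion inequality.** Let $\psi$ be any normalized state of ordinary bosons on $N$ sites with bounded particle number. Write $a(v)=\sum_i\bar v_ia_i$ and define the one-particle density matrix by $\langle v,\gamma v\rangle=\|a(v)\psi\|^2$. *With the matrix $\omega=\min(1,\sqrt\gamma)$, every vector $v$ satisfies*

$$\langle v,\gamma v\rangle\le\|a(v)^2\psi\|+\langle v,(\omega+2\omega^2)v\rangle. \tag{6}$$

Spin states are the bosonic states with $a_i^2\psi=0$ for all $i$. Summing (6) over the site vectors $e_i$ gives for their occupation numbers $\gamma_k$

$$\sum_k\gamma_k\le3\sum_k\min(1,\sqrt{\gamma_k}). \tag{7}$$

So a condensate must be accompanied by many weakly occupied orbitals. The known bound [13] constrains only the largest $\gamma_k$.

*Proof.* Split $v=v'+v''$ along the spectral subspaces $\gamma>1$ and $\gamma\le1$. If $v'=0$, then (6) is trivial. Otherwise write $a(v')=\|v'\|c$ and $a''=a(v'')$.

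Let $U$ be the phase operator [14] of the mode $c$, defined by $U|\nu\rangle=|\nu-1\rangle$ and $U|0\rangle=0$. The vector $\chi=U^2\psi$ has norm at most one, so

$$\|a(v)^2\psi\|\ge\operatorname{Re}\big\langle\chi,\big(\|v'\|^2c^2+2\|v'\|\,c\,a''+a''^{\,2}\big)\psi\big\rangle. \tag{8}$$

For the first term, $U^{\dagger2}c^2$ is diagonal with entries $\sqrt{\nu(\nu-1)}\ge\nu-1$. This term is therefore at least $\langle v',\gamma v'\rangle-\|v'\|^2$.

For the second term, $U^{\dagger2}c|\nu\rangle=\sqrt\nu\,|\nu+1\rangle$, whence $\|U^{\dagger2}c-c^\dagger\|=1$. Moreover $\langle\psi,c^\dagger a''\psi\rangle=0$, because $v'$ and $v''$ lie in different spectral subspaces of $\gamma$. The modulus of this term is at most

$$2\|v'\|\,\|a''\psi\|\le2\|v'\|^2+\tfrac12\langle v'',\gamma v''\rangle.$$

For the third term, let $\tilde a_k$ annihilate the eigenvectors of $\gamma$ with $0<\gamma_k\le1$. Modes with $\gamma_k=0$ annihilate $\psi$ and drop out. The matrix $B_{kl}=\langle\chi,\tilde a_k\tilde a_l\psi\rangle$ is symmetric. As $U$ commutes with $\tilde a_k^\dagger$, the Schwarz inequality gives the pairing bound familiar from Bogoliubov theory,

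$$\Big|\sum_{k,l}\xi_kB_{kl}\eta_l\Big|^2\le\sum_k(1+\gamma_k)|\xi_k|^2\sum_l\gamma_l|\eta_l|^2.$$

Define

$$Z_{kl}=\frac{B_{kl}}{[\gamma_k(1+\gamma_k)\gamma_l(1+\gamma_l)]^{1/4}},\qquad T=\operatorname{diag}\Big(\frac{\gamma_k}{1+\gamma_k}\Big)^{1/4}.$$

The pairing bound says that $TZT^{-1}$ is a contraction. So is its transpose $T^{-1}ZT$. Hence $TZ^\dagger ZT^{-1}=(T^{-1}ZT)^\dagger(TZT^{-1})$ has spectral radius at most one, which means $\|Z\|\le1$. The modulus of the third term is thus at most $\langle v'',\sqrt{\gamma(1+\gamma)}\,v''\rangle$.

We insert these estimates in (8) and add $\langle v'',\gamma v''\rangle$:

$$\langle v,\gamma v\rangle\le\|a(v)^2\psi\|+3\|v'\|^2+\big\langle v'',\big(\tfrac32\gamma+\sqrt{\gamma(1+\gamma)}\big)v''\big\rangle.$$

Since $\sqrt{t(1+t)}\le\sqrt t+t/2$ for $0\le t\le1$, this proves (6).

**(iii) Bound for an arbitrary medium.** *For $\mu>0$, every spin state with $\langle K\rangle\le\mu\langle\hat n\rangle$ obeys $\langle\hat n\rangle\le18N\mu G(\mu)$. In particular,*

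$$1-x\le36\,\mu G(\mu). \tag{9}$$

*Proof.* By (7), the Schwarz inequality and $\omega^2\le\gamma$,

$$\langle\hat n\rangle^2\le9(\operatorname{Tr}\omega)^2\le9NG\operatorname{Tr}(A+\mu)\omega^2\le9NG\langle K+\mu\hat n\rangle\le18N\mu G\langle\hat n\rangle.$$

By (5) this applies to the star.

## 3. Finite systems

We call a medium *homogeneous* if it is bipartite and the permutations preserving $p$ act transitively on the sites. Then $\sum_jp_{ij}=1$, $\Lambda=2$ and

$$\mu=\frac{8\beta}{1+4\beta}. \tag{10}$$

After the substitution $b_i\to-b_i$ on one sublattice, $A=1-p$. Thus $G$ is the Green function of the random walk on the medium.

For $\lambda>0$ we define the two-magnon scattering amplitude

$$\sigma(\lambda)=\frac1N\min_u\Big\{\operatorname{Tr}u(A+\lambda)u+\sum_{i,j}p_{ij}(1-u_{ij})^2\Big\}, \tag{11}$$

where $u$ runs over real symmetric matrices with $u_{ii}=1$.

The main result is the following. *For every homogeneous medium and every $\mu>0$,*

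$$\Big|W(\mu)-\frac{\mu^2}{4\sigma(\mu)}\Big|\le52\,\mu^3G_2(\mu). \tag{12}$$

*For every $\alpha>\frac14$ the polarization of the star satisfies*

$$\frac1{624}\,\mu G(\mu)\le1-x\le36\,\mu G(\mu), \tag{13}$$

$$\Big|1-x-\frac\mu{\sigma(\mu)}\Big|\le C\mu G(\mu)\sqrt\delta,\qquad\delta=\frac{\mu G_2(\mu)}{G(\mu)}\le1, \tag{14}$$

*where $C$ is an absolute constant.* The rest of this section is the proof.

### 3.1. The scattering amplitude

The functional in (11) is strictly convex. Its minimizer $u$ is therefore unique and invariant under the symmetries. Truncating the entries to $[0,1]$ increases no term, so $0\le u_{ij}\le1$.

Put $f_{ij}=1-u_{ij}$, $w=\sum_jp_{ij}f_{ij}$ and

$$D=\tfrac12(Au+uA)+\lambda u.$$

Stationarity gives $D_{ij}=p_{ij}f_{ij}$ for $i\ne j$, and $u_{ii}=1$ gives $D_{ii}=\lambda+w$. Inserting these values in (11) yields $\sigma=\lambda+2w$. Hence

$$D=\lambda+\sum_{i<j}p_{ij}f_{ij}(e_i+e_j)(e_i+e_j)^T=\sigma-A_f, \tag{15}$$

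where $A_f=\sum_{i<j}p_{ij}f_{ij}(e_i-e_j)(e_i-e_j)^T$. As operators, $0\le A_f\le A$ and $0\le D\le\sigma$.

From $u=2\int_0^\infty e^{-t(A+\lambda)}De^{-t(A+\lambda)}dt$ we obtain

$$0\le u\le\sigma(A+\lambda)^{-1},\qquad\sum_ju_{ij}=\frac\sigma\lambda,\qquad\sum_ju_{ij}^2\le\sigma^2G_2(\lambda). \tag{16}$$

The trace of the same formula reads $\sigma G=1+N^{-1}\operatorname{Tr}A_f(A+\lambda)^{-1}$. If $p_*$ is the smallest nonzero coupling, then $f_{ij}\le\sigma/(2p_*)$ on the bonds. Therefore

$$\frac G2\le\frac1\sigma\le G,\qquad\frac1\sigma\ge G-\frac1{2p_*}. \tag{17}$$

If all bonds are equivalent, then $A_f=wA$ and

$$\frac1\sigma=G-\frac12\Big(1-\frac\lambda\sigma\Big)(1-\lambda G)=G-\frac12+O(\lambda G). \tag{18}$$

Finally, using the minimizer at $\lambda$ as a trial matrix at $\lambda'>\lambda$ gives, by (16),

$$0\le\frac1{\sigma(\lambda)}-\frac1{\sigma(\lambda')}\le(\lambda'-\lambda)G_2(\lambda). \tag{19}$$

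### 3.2. Lower bound for the energy

Take $\lambda=\mu$ and $\varrho=\mu/(2\sigma)$. Let $\psi$ be a ground state of $K-\mu\hat n$ with $n$ magnons.

We apply (6) to the vectors $e_i$ and $e_i+e_j$, with the weights that appear in (15). Since $a(e_i+e_j)^2\psi=2b_ib_j\psi$, the sum is

$$\sigma n-\operatorname{Tr}A_f\gamma\le\sum_{i,j}p_{ij}f_{ij}\langle n_in_j\rangle^{1/2}+\operatorname{Tr}D\omega+2\sigma\operatorname{Tr}\omega^2. \tag{20}$$

We multiply by $2\varrho$ and complete two squares around the scattering solution, a device also used in the continuum [15]. With $Y=\omega-\varrho u$,

$$2\varrho f_{ij}\langle n_in_j\rangle^{1/2}\le\langle n_in_j\rangle+\varrho^2f_{ij}^2,$$

$$2\varrho\operatorname{Tr}D\omega=\operatorname{Tr}(A+\mu)(\omega^2+\varrho^2u^2-Y^2).$$

Using $\omega^2\le\gamma$ and (11), we find

$$NW=\mu n-\langle K\rangle\le\frac{N\mu^2}{4\sigma}+2\varrho\operatorname{Tr}A_f\gamma+3\mu\operatorname{Tr}\omega^2-\operatorname{Tr}(A+\mu)Y^2. \tag{21}$$

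By (iii), $\operatorname{Tr}A_f\gamma\le\langle K\rangle\le\mu n\le18N\mu^2G$. Also $2\varrho\le\mu G$ and $G^2\le G_2$. So the second term on the right is at most $18N\mu^3G_2$.

By (16), $\operatorname{Tr}\omega^2\le2\operatorname{Tr}Y^2+\frac12N\mu^2G_2$. The last two terms of (21) are thus at most

$$\tfrac32N\mu^3G_2+\operatorname{Tr}(5\mu-A)Y^2.$$

Now $\|Y\|\le1$, because $0\le\omega\le1$ and $0\le\varrho u\le\frac12$. Since $(5-t)(1+t)^2\le32$ for $t\ge0$,

$$\operatorname{Tr}(5\mu-A)Y^2\le\operatorname{Tr}(5\mu-A)_+\le32N\mu^3G_2.$$

Adding up gives $W\le\mu^2/(4\sigma)+52\mu^3G_2$.

### 3.3. Upper bound for the energy

Now take $\lambda=6\mu$, $\sigma=\sigma(\lambda)$ and any $0<\varrho\le\mu/(2\sigma)$. We use a Jastrow state [16]. On sets $X$ of flipped spins it is

$$\psi(X)\propto z^{|X|/2}\prod_{\{i,j\}\subset X}f_{ij}.$$

Let $\mathbb E$ denote the average with weight $\psi^2$. Put $F_i(X)=\prod_{k\in X}f_{ik}$, which lies in $[0,1]$ and vanishes if $i\in X$. Then

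$$b_i\psi=\sqrt z\,F_i\psi,\qquad b_ib_j\psi=zf_{ij}F_iF_j\psi. \tag{22}$$

The density is $zm$, where $m=\mathbb EF_i^2$ is independent of $i$. From $F_i^2\ge1-2\sum_{k\in X}u_{ik}$ we get $m\ge1-2zm\sigma/\lambda$. Hence $m\ge\frac34$ whenever $z\le2\varrho$. By continuity we can choose $z\le2\varrho$ with $zm=\varrho$. Then (16) gives

$$\epsilon:=z\sum_ku_{ik}^2\le\min\big\{\tfrac16,\ 2\varrho\sigma^2G_2(\lambda)\big\}. \tag{23}$$

*Variance estimate* – Put $q_k=zF_k^2$ and $\nabla_k\Phi(X)=\Phi(X\cup\{k\})-\Phi(X)$. We claim that every real function $\Phi$ satisfies

$$(1-\epsilon)\operatorname{Var}\Phi\le\mathcal D(\Phi):=\sum_k\mathbb E\,q_k(\nabla_k\Phi)^2. \tag{24}$$

The argument is the Bochner method of [17], combined with positive definiteness as in [18].

Consider the process that adds $k$ at rate $q_k$ and removes it at rate one. It is reversible and irreducible on the support of $\psi$. Its generator $\mathcal L=\sum_k\mathcal L_k$ has Dirichlet form $\mathcal D$, and

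$$\mathbb E(\mathcal L\Phi)^2=\mathcal D(\Phi)+\sum_{k,l}\mathbb E\,q_kq_l\big[(1-f_{kl}^2)\nabla_k\Phi\,\nabla_l\Phi+f_{kl}^2(\nabla_k\nabla_l\Phi)^2\big]. \tag{25}$$

To verify this, note first that $\mathbb E(\mathcal L_k\Phi)^2=\mathbb E(q_k+q_k^2)(\nabla_k\Phi)^2$. For $k\ne l$, fix $X$ containing neither site, and let $y_k,y_l,y$ be the values of $\nabla_k\Phi,\nabla_l\Phi,\nabla_k\nabla_l\Phi$ at $X$. The four ways of occupying $k,l$ have relative weights $1,q_k,q_l,q_kq_lf_{kl}^2$. The weighted sum of $\mathcal L_k\Phi\,\mathcal L_l\Phi$ over them is

$$q_kq_l\Big[y_ky_l+f_{kl}^2\big((y_k+y)(y_l+y)-y_k(y_l+y)-y_l(y_k+y)\big)\Big],$$

which is the summand in (25).

Now $1-f_{kl}^2=2u_{kl}-u_{kl}^2$. The matrix $u$ is positive semidefinite. The matrix with entries $u_{kl}^2$ has norm at most its row sum $\epsilon/z$. Since $q_k\le z$, (25) gives $\mathbb E(\mathcal L\Phi)^2\ge(1-\epsilon)\mathcal D(\Phi)$. Every nonzero eigenvalue of $-\mathcal L$ is thus at least $1-\epsilon$, which is (24).

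As $|\nabla_lF_k^2|\le2u_{kl}$, it follows that

$$\operatorname{Var}F_k^2\le8\epsilon,\qquad\mathbb EF_k^2F_l^2\le m^2+8\epsilon. \tag{26}$$

*Energy of a bond* – We have

$$K=\sum_{i<j}p_{ij}\big[(b_i-b_j)^\dagger(b_i-b_j)+2n_in_j\big].$$

By (22) and (26), $\langle n_in_j\rangle\le\varrho^2f_{ij}^2(1+16\epsilon)$.

For the kinetic term put

$$Q=F_i-F_j,\quad\bar F=\tfrac12(F_i+F_j),\quad g_k=u_{ik}-u_{jk},\quad h_k=\tfrac12(u_{ik}+u_{jk}).$$

Write $V=\mathbb EQ^2$ and $\tau=z\sum_kg_k^2$. Homogeneity gives $\mathbb EQ=0$, $\sum_kg_kh_k=0$ and $z\sum_kh_k^2\le\epsilon$. For $k\notin X$ we have $\nabla_kQ=-(g_k\bar F+h_kQ)$. Hence (24) and (26) give

$$(1-\epsilon)V\le(m^2+8\epsilon)\tau+\epsilon V+2z\sum_kg_kh_k\,\mathbb E\big[(F_k^2-m)\bar FQ\big].$$

Here $m$ could be subtracted because $\sum_kg_kh_k=0$. The last term is at most $2\sqrt{\tau\epsilon}\sqrt{8\epsilon V}\le\epsilon(8\tau+V)$. Thus $(1-3\epsilon)V\le(m^2+16\epsilon)\tau$. With $m\ge\frac34$ and $\epsilon\le\frac16$ this gives

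$$\|(b_i-b_j)\psi\|^2=zV\le(1+70\epsilon)\varrho^2\sum_kg_k^2.$$

Summation over the bonds reproduces the functional (11), so

$$W\ge\mu\varrho-(1+70\epsilon)\,\sigma\varrho^2. \tag{27}$$

For $\varrho=\mu/(2\sigma)$, equations (19), (23) and (27) give $W\ge\mu^2/(4\sigma(\mu))-19\mu^3G_2(\mu)$. This completes the proof of (12).

For $\varrho=\mu/(26\sigma)$ we use $1+70\epsilon<13$, (17) and $G(6\mu)\ge G(\mu)/6$. The result is

$$W\ge\frac{\mu^2}{52\,\sigma(6\mu)}\ge\frac{\mu^2G(\mu)}{624}. \tag{28}$$

### 3.4. Polarization

Since $K\ge0$, (5) gives $1-x\ge W/\mu$. With (28) and (9) this proves (13).

Using the state in (5) as a trial state at another value $\mu'$ gives

$$(\mu'-\mu)\rho\le W(\mu')-W(\mu)+2W(\mu)/N.$$

The last term is at most $2\mu/N\le2\mu^3G_2$. Take $\mu'=(1\pm\theta)\mu$ with $\theta=\frac12\sqrt\delta$. Then $G_2(\mu')\le4G_2(\mu)$, and (12) and (19) yield

$$\pm\Big(\rho-\frac\mu{2\sigma(\mu)}\Big)\le\frac{\theta\mu}{4\sigma(\mu)}+C'\,\frac{\mu^2G_2(\mu)}\theta$$

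with an absolute constant $C'$. By (17) this is (14).

## 4. The thermodynamic limit

We first let $N\to\infty$ and then approach the transition. The statements hold for every limit point of the quantities concerned.

### 4.1. Order of the transition

Consider any periodic medium with a finite unit cell and finite-range couplings $p_{ij}\ge0$, on growing tori. It may be frustrated. *The polarization jumps at $\alpha_{crit}$ if and only if the lowest one-magnon band is flat.*

Let $A(\mathbf k)\ge0$ be the Bloch matrix. Its determinant is a trigonometric polynomial, and it vanishes identically precisely when the lowest band is flat. Otherwise its zeros have measure zero. Dominated convergence then gives $\mu G(\mu)\to0$ as $\mu\to0$, and (9) gives $x\to1$. This includes bands with lines or surfaces of minima.

The other direction is the construction of [7]. If the determinant vanishes identically, $A(\mathbf k)$ has a null vector whose entries are trigonometric polynomials. This is a zero mode of finite support. Filling well-separated translates produces a state with $\langle K\rangle=0$ and at least $c_0N$ magnons, where $c_0>0$. Then $W\ge c_0\mu$, and (5) gives $1-x\ge c_0$ for all $\mu>0$.

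### 4.2. Ground state of homogeneous media

By (13), the critical exponent is fixed by the Green function. For the LC, $G=[\mu(\mu+2)]^{-1/2}$, which recovers the exponent $\frac12$. For a chain with $p_{ij}\propto|i-j|^{-1-\kappa}$ at odd distances and $1<\kappa<2$, the band is comparable to $|k|^\kappa$. So $1-x$ is comparable to $\beta^{1/\kappa}$, and every exponent between those of the LC and the LM star occurs.

Whenever $\delta\to0$, (14) also gives the amplitude. For the SL the band is $1-\frac12(\cos k_1+\cos k_2)$, so

$$G=\frac1\pi\ln\frac1\mu+O(1),\qquad G_2=O(\mu^{-1}).$$

For the simple cubic (SC) and body-centred cubic (BCC) lattices, $G=G_0+O(\mu^{1/2})$ and $G_2=O(\mu^{-1/2})$. The constants are Watson's integrals [19], $G_0=1.516\ldots$ (SC) and $G_0=1.393\ldots$ (BCC).

*Energy* – By (4) and (5), $E=(\alpha-1)/4-\alpha W$. Equations (10), (12) and (18) give

$$E_{SL}=\frac{\alpha-1}4-\frac4\pi\beta^2\ln\frac1\beta+O(\beta^2), \tag{29}$$

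$$E_{SC,BCC}=\frac{\alpha-1}4-(4G_0-2)\beta^2+O(\beta^{5/2}). \tag{30}$$

The remainders have the order of the Bogoliubov (Lee–Huang–Yang) correction.

As a bound for all media, the order of the error in (12) cannot be improved. For the LC, the Bethe-ansatz result in [2] gives $W\simeq(2\sqrt2/3\pi)\mu^{3/2}$. On the other hand $\mu^2/4\sigma\simeq\mu^{3/2}/(4\sqrt2)$, and $\mu^3G_2$ is also of order $\mu^{3/2}$.

*Spin-spin correlation* – From (14) and (18),

$$1-x_{SL}=\frac8\pi\,\beta\ln\frac1\beta+O\Big(\beta\sqrt{\ln(1/\beta)}\Big), \tag{31}$$

$$1-x_{SC,BCC}=(8G_0-4)\beta+O(\beta^{5/4}). \tag{32}$$

This proves the laws predicted in [4–6]. The slope $8G_0-4$ holds for every limit of homogeneous media with equivalent bonds and $G_0=G(0+)<\infty$, because then $\mu G_2\to0$. The LM value $G_0=1$ reproduces $4\beta$.

The site and bond averages of the correlations are $\langle\mathbf s_0\mathbf s_i\rangle=-x/4$ and $\langle\mathbf s_i\mathbf s_j\rangle=\frac14-2\rho+\langle K\rangle/N$, with $0\le\langle K\rangle/N\le\mu\rho$. For the SL, with the error of (31),

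$$\langle\mathbf s_0\mathbf s_i\rangle\simeq-\frac14+\frac2\pi\beta\ln\frac1\beta,\qquad\langle\mathbf s_i\mathbf s_j\rangle\simeq\frac14-\frac8\pi\beta\ln\frac1\beta. \tag{33}$$

Both leave their saturated values with infinite slope.

*Order parameters* – The ferromagnetic order parameter is $M^2=x^2/4$, so its singularity follows from (31) and (32).

It was suggested in [2] that $P=N^{-2}\sum_{i,j}|\langle\mathbf s_i\mathbf s_j\rangle|$ vanishes for the SL near $\alpha=0.3$. This does not happen. A canted product state gives $E\le-\alpha/4-1/(32\alpha)$ for $\alpha\ge\frac14$. Anderson's bound $E_R\ge-\frac38$ [20] gives $E\ge-3\alpha/8-x/4$. Hence $x\ge1/(8\alpha)-\alpha/2$, and $P\ge M^2\ge4/225$ at $\alpha=0.3$.

## 5. Conclusions

The critical behaviour of the Heisenberg star can be obtained without solving the embedding medium. For every antiferromagnetic medium, the exclusion inequality (6) bounds the loss of polarization by a one-magnon quantity. Among periodic media, only a flat band can produce a jump at the transition. For homogeneous media the bound is attained up to an absolute constant, and two-magnon scattering fixes the amplitude whenever $\delta\to0$. Since $W$ describes the medium in a uniform field, the same estimates apply to its magnetization curve near saturation.

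We have not determined the coefficient of the next term in (29) and (30), or a matching lower bound on $1-x$ for general frustrated media. Positive temperatures are not treated.
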